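\documentclass[aps,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{REAL-TIME PATH INTEGRAL OF NON-CENTRAL POTENTIALS:\\ CONVERGENCE AND EXACT SLICING ERROR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Feynman's time-sliced path integral converges in real time, at every time, for all potentials $p(\omega)/r+q(\omega)/r^2$ that are bounded below and have a dense form domain. The angular functions are otherwise arbitrary, and neither separability nor essential self-adjointness is needed. For the Coulomb potential with the non-central term $(B+C\cos\theta)/r^2\sin^2\theta$, $B>|C|$, we also find the leading error of $n$ slices. On a bound state with azimuthal number $\nu$ it has exact order $n^{-\mu/2}$ whenever $\mu=\sqrt{\nu^2+B-|C|}<2$. The Hartmann and Aharonov--Bohm systems are treated as special cases.
\end{abstract}

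\maketitle

\section{Introduction}

Path integrals with Coulomb singularities are usually solved indirectly. Duru and Kleinert \cite{duru} changed the time variable and used the Kustaanheimo--Stiefel map to turn the hydrogen atom into an oscillator. Fujikawa \cite{fu} obtained this reduction from separation of variables alone. Mandal \cite{man} applied Fujikawa's method to the non-central potential of Makarov et al.\ \cite{mak},
\begin{equation}
V(r,\theta)=-\frac{a}{r}+\frac{B+C\cos\theta}{r^2\sin^2\theta},\qquad a=Ze^2>0,
\label{pot}
\end{equation}
and derived its energy levels from two planar oscillators. (We set $\hbar=2m=1$.) Exact Green's functions for this potential and its relatives are given in Refs.~\cite{gro,park}. These calculations are made at fixed energy, in an auxiliary time, and their continuum limit is formal.

They leave open whether Feynman's original integral \cite{fey}, with $n$ equal slices of the physical time, has a limit. The theorem of Trotter and Nelson \cite{tro} gives one when $-\Delta+V$ is essentially self-adjoint. This fails for Eq.~(\ref{pot}) when $0<B-|C|<1$, since a second square-integrable behaviour is then possible on the axis. Finding conditions for convergence beyond essential self-adjointness is a long-standing problem \cite{jl,enz}. The best published result that we know to cover this range is due to Exner, Neidhardt and Zagrebnov \cite{enz}. It gives convergence in mean square over time, but not at any specified time, and it gives no rate. Error bounds have recently been obtained for Coulomb-type singularities, where the order $n^{-1/4}$ appears \cite{bur,bec,fang}. We know of no rate for Eq.~(\ref{pot}) at small coupling, where the lowest states lie in the domain of neither the kinetic nor the potential energy.

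In this work we settle both the existence of the limit and its rate. First, we prove convergence at every time for the class
\begin{equation}
V=\frac{p(\omega)}{r}+\frac{q(\omega)}{r^2},\qquad \omega\in S^2 ,
\label{gen}
\end{equation}
assuming only that $V$ is bounded below and has a dense form domain. This includes Eq.~(\ref{pot}) in the whole range $B\ge|C|$, $B>0$. Second, let $B>|C|$, and let $\Psi$ be a bound state of Eq.~(\ref{pot}) with energy $E$ and azimuthal number $\nu$. If $\mu=\sqrt{\nu^2+B-|C|}<2$, we show that the $n$-slice evolution $\Psi_n(t)$ satisfies, for $t>0$,
\begin{equation}
\lim_{n\to\infty}n^{\mu}\,\|\Psi_n(t)-e^{-iEt}\Psi\|^2
=2\kappa J\sin\frac{\pi\mu}{2}\;t^{1+\mu}.
\label{main}
\end{equation}
Here $J>0$ is an explicit integral of the state along the axis, and $\kappa>0$ depends only on $|\nu|$ and $B-|C|$. Our main tool is a complex dilation, familiar from spectral theory \cite{ac} and from Doss's Feynman--Kac formula \cite{doss}. We apply it to the sliced integral before taking the limit.

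In Section II we prove convergence and evaluate the limit. Section III collects the known levels and states of Eq.~(\ref{pot}). In Section IV we find the effect of finite slicing on them. Section V treats the Hartmann and Aharonov--Bohm systems, and Section VI contains our conclusions.

\section{Path Integral of Non-Central Potentials}

Let $T=-\Delta$, and let $p,q$ in Eq.~(\ref{gen}) be real measurable functions. We assume that
\begin{itemize}
\item[(i)] $V\ge-K$ for some constant $K\ge0$;
\item[(ii)] the functions $f\in H^1(\mathbb R^3)$ with $\int|V||f|^2<\infty$ are dense in $L^2(\mathbb R^3)$.
\end{itemize}
The form $\int(|\nabla f|^2+V|f|^2)$ then defines a self-adjoint Hamiltonian $H$. For ${\rm Re}\,w\ge0$ put
\begin{equation}
U(w)=e^{-wV/2}\,e^{-wT}\,e^{-wV/2}.
\end{equation}
This is analytic for ${\rm Re}\,w>0$ and strongly continuous on the closed half-plane. With the step $\tau=t/n$, Feynman's integral is $\Psi_n(t)=U(i\tau)^n\Psi$. Written out, with the integrals taken in the mean-square sense, it reads
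\begin{equation}
\Psi_n(t,x_n)=\int\prod_{j=0}^{n-1}\frac{d^3x_j}{(4\pi i\tau)^{3/2}}
\exp\Big\{i\sum_{j=1}^n\Big[\frac{|x_j-x_{j-1}|^2}{4\tau}
-\tau\frac{V(x_j)+V(x_{j-1})}{2}\Big]\Big\}\Psi(x_0).
\end{equation}

We use Kato's theorem \cite{kato}. For two non-negative self-adjoint operators whose form domains have dense intersection, the Trotter product and its symmetrized version converge strongly to the semigroup of the form sum. Applied to $T$ and $V+K$, it gives
\begin{equation}
U(w/n)^n\to e^{-wH}\quad\text{strongly, for } w>0 .
\label{kato}
\end{equation}
Continuation from $w>0$ normally reaches the imaginary axis only as a boundary, which is why Ref.~\cite{enz} needs an average over time. A dilation will put this axis in the interior.

For $w>0$ the map $f\mapsto f_w$, with $f_w(x)=w^{3/4}f(\sqrt w\,x)$, is unitary. It transforms $wT$ into $T$ and $wV$ into
\begin{equation}
V_w=\frac{\sqrt w\,p(\omega)}{r}+\frac{q(\omega)}{r^2}.
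\end{equation}
The time now appears only in the charge. Let $w$ range over the cut plane $\Omega=\mathbb C\setminus(-\infty,0]$, where $\lambda={\rm Re}\sqrt w>0$. Then
\begin{equation}
{\rm Re}\,V_w(x)=\lambda^2V(\lambda x)\ge-K|w| .
\end{equation}
Therefore
\begin{equation}
F_n(w)=e^{-V_w/2n}\,e^{-T/n}\,e^{-V_w/2n}
\end{equation}
is analytic on $\Omega$, and $\|F_n(w)^n\|\le e^{K|w|}$ for all $n$.

Let $f,g$ be such that $f_w,g_w$ extend to analytic $L^2$-valued functions on $\Omega$. Such vectors are dense, since they include all vectors of bounded spectral support for the generator of dilations. The functions
\[
M_n(w)=\langle g_{\bar w},F_n(w)^nf_w\rangle
\]
are analytic on $\Omega$ and bounded on compact subsets, uniformly in $n$. For $w>0$, unitarity of the dilation gives
\begin{equation}
\langle g,U(w/n)^nf\rangle=\langle g_{\bar w},F_n(w)^nf_w\rangle .
\label{rot}
\end{equation}
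By the identity theorem and continuity, Eq.~(\ref{rot}) holds for all $w\neq0$ with ${\rm Re}\,w\ge0$.

By Eq.~(\ref{kato}) and Vitali's theorem, $M_n$ converges throughout $\Omega$ to an analytic function. This function equals $\langle g,e^{-wH}f\rangle$ for $w>0$, hence for ${\rm Re}\,w>0$, and by continuity for $w=it\neq0$. Thus $U(it/n)^n\to e^{-itH}$ weakly. All these operators are unitary, so the convergence is strong. We have proved our first result: \emph{under (i) and (ii), for every real $t$ and every $\Psi\in L^2$,}
\begin{equation}
\lim_{n\to\infty}\|U(it/n)^n\Psi-e^{-itH}\Psi\|=0 .
\label{conv}
\end{equation}

The same holds when the potential is evaluated at one end of each slice, because
\begin{equation}
(e^{-i\tau T}e^{-i\tau V})^n=e^{i\tau V/2}\,U(i\tau)^n\,e^{-i\tau V/2}.
\label{lie}
\end{equation}
The proof used only the positivity and scaling of $T$, and it works in any dimension. For example, it covers any number of particles with pair potentials $g_{ij}/r_{ij}^2-a_{ij}/r_{ij}$, $g_{ij}>0$.

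Let us evaluate the limit for $p=-a$ and $\inf q>0$. By Eq.~(\ref{conv}) and dominated convergence, for ${\rm Im}\,E>0$,
\begin{equation}
\lim_{n\to\infty}\;i\int_0^\infty dt\,e^{iEt}\,U(it/n)^n=(H-E)^{-1}
\end{equation}
in the strong sense. The form sum $-\Delta_{S^2}+q$ has compact resolvent. Write its eigenvalues as $\ell_j(\ell_j+1)$, $\ell_j>0$, and its orthonormal eigenfunctions as $Y_j$. In this basis the form of $H$ is an orthogonal sum of radial Coulomb forms. The kernel of the limit is therefore the usual sum of Whittaker functions,
\begin{equation}
\sum_j\frac{\Gamma(\ell_j+1-\frac{a}{2k})}{2k\,\Gamma(2\ell_j+2)}\,
\frac{{\cal M}_{\frac{a}{2k},\,\ell_j+\frac12}(2kr_<)\,
{\cal W}_{\frac{a}{2k},\,\ell_j+\frac12}(2kr_>)}{rr'}\,
Y_j(\omega)\overline{Y_j(\omega')},
\label{green}
\end{equation}
with $E=-k^2$ and ${\rm Re}\,k>0$. The sum converges as an orthogonal sum of operators.

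For the potential in Eq.~(\ref{pot}), with $B\ge|C|$ and $B>0$,
\begin{equation}
q=\frac{B+C}{2(1-\cos\theta)}+\frac{B-C}{2(1+\cos\theta)}\ge\frac B2 .
\end{equation}
Hence $V\ge-a^2/2B$, which is (i). Smooth functions with compact support off the axis give (ii). So Eqs.~(\ref{conv}) and (\ref{green}) apply.

\section{Energy Levels}

The poles of Eq.~(\ref{green}) lie at $E=-a^2/4(n_r+\ell_j+1)^2$, with $n_r=0,1,\dots$. For Eq.~(\ref{pot}), put $\mu_\pm=\sqrt{\nu^2+B\pm C}$. The angular eigenfunctions of finite energy are
\[
e^{i\nu\phi}(1-\cos\theta)^{\mu_+/2}(1+\cos\theta)^{\mu_-/2}P_l^{(\mu_+,\mu_-)}(\cos\theta),
\]
with $\ell=l+(\mu_++\mu_-)/2$ and $l=0,1,\dots$. Writing $n_r+l=n_1+n_2$, we get
\begin{equation}
E=-k^2,\qquad k=\frac{a}{2N},\qquad N=n_1+n_2+1+\frac{\mu_++\mu_-}{2}.
\label{ene}
\end{equation}
These are the levels of Refs.~\cite{man,gro}. In particular, where several self-adjoint extensions exist, Feynman's integral selects the one with this spectrum.

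We shall need the known parabolic form of the bound states \cite{gro}. Let $(\rho,\phi,z)$ be cylindrical coordinates and $\Psi=(2\pi)^{-1/2}e^{i\nu\phi}\psi(\rho,z)$. Each level in a fixed sector $\nu$ is spanned by
\begin{equation}
\psi_{n_1n_2}=\sqrt{\frac{2k^3}{N}}\;f^{\mu_+}_{n_1}\big(k(r-z)\big)\,f^{\mu_-}_{n_2}\big(k(r+z)\big),
\label{states}
\end{equation}
where $f_j^\mu(x)=\sqrt{j!/\Gamma(j+\mu+1)}\;x^{\mu/2}e^{-x/2}L_j^\mu(x)$.

From now on $B>|C|$. By reflecting $z$ we may take $C\ge0$. Put
\begin{equation}
b=B-C>0,\qquad \mu=\mu_-=\sqrt{\nu^2+b}.
\end{equation}
Let $\psi$ be any normalized real combination of the states (\ref{states}) of one level. Since $(r-z)(r+z)=\rho^2$, it has the form
\begin{equation}
\psi=\rho^\mu\,(r-z)^{(\mu_+-\mu)/2}\,e^{-kr}\times(\text{polynomial in } r,z).
\label{form}
\end{equation}
Its strength on the axis is measured by
\begin{equation}
\beta(z)=\lim_{\rho\to0}\rho^{-\mu}\psi(\rho,z),\qquad J=\int_{-\infty}^\infty\beta(z)^2\,dz .
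\end{equation}
If $C>0$, then $\beta$ vanishes for $z>0$. In all cases $J>0$, because the polynomials $L^{\mu_+}_{n_1}$ are linearly independent and $L^\mu_{n_2}(0)\ne0$. For $\psi=\psi_{n_1n_2}$ and $C>0$, substitution gives
\begin{equation}
J=\frac{k^{2+2\mu}}{N}\,\frac{\Gamma(n_2+\mu+1)}{n_2!\,\Gamma(\mu+1)^2}
\int_0^\infty x^{-\mu}f_{n_1}^{\mu_+}(x)^2\,dx .
\label{J}
\end{equation}
For $C=0$ one adds the same expression with $n_1$ and $n_2$ exchanged.

\section{Energy Levels at Finite Slicing}

Fix $w\neq0$ with ${\rm Re}\,w\ge0$, and put $\epsilon=1/n$. We work in the sector $\nu$, with functions of $x=(\rho,z)$ and the bilinear pairing $(f,g)=\int fg\,\rho\,d\rho\,dz$. In this sector the kernel of $e^{-vT}$ is the Gaussian kernel of $e^{v\partial_z^2}$ multiplied by
\begin{equation}
\Pi_v(\rho,\rho')=\frac1{2v}\,e^{-(\rho^2+\rho'^2)/4v}\,I_{|\nu|}\Big(\frac{\rho\rho'}{2v}\Big).
\end{equation}
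Since $0<I_{|\nu|}\le I_0$, we have $|e^{-vT}f|\le e^{v\Delta}|f|$, where $|f|$ is regarded as an axially symmetric function on $\mathbb R^3$.

By Eq.~(\ref{form}), $\psi_w$ is analytic on $\Omega$ and $\overline{\psi_{\bar w}}=\psi_w$. Define
\begin{equation}
\varphi=\psi_w,\qquad W=V_w-wE,\qquad F=e^{-\epsilon W/2}e^{-\epsilon T}e^{-\epsilon W/2},\qquad u=(F-1)\varphi .
\end{equation}
Continuation from $w>0$ shows that $(\varphi,\varphi)=1$, and that $(T+W)\varphi=0$ off the axis. By Eq.~(\ref{rot}),
\[
e^{wE}\langle\Psi,U(w/n)^n\Psi\rangle=(\varphi,F^n\varphi).
\]
We use the identity $F^n-1=n(F-1)+\sum_{j=0}^{n-2}(n-1-j)(F-1)F^j(F-1)$. As $F$ is symmetric for the pairing, it gives
\begin{equation}
e^{wE}\langle\Psi,U(w/n)^n\Psi\rangle-1=n\,(\varphi,u)+\sum_{j=0}^{n-2}(n-1-j)\,(u,F^ju).
\label{exp}
\end{equation}
We shall bound the terms on the right, compute their limits, and show that the resulting constant is positive.

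\medskip\noindent\emph{The error of one slice.}
Let $\bar\mu=\min(\mu,3)$. The sign $\lesssim$ allows constants depending on $\psi$, $w$ and the couplings, but not on $n$ or $x$. The constant $c>0$ may decrease from line to line. For derivatives in $(\rho,z)$ we have
\begin{equation}
|\partial^\alpha\varphi|\lesssim\rho^{\bar\mu-|\alpha|}e^{-cr},\qquad
|\partial^\alpha W|\lesssim\rho^{-|\alpha|}(1+\rho^{-2}),\qquad
{\rm Re}\,W\ge\frac{b}{2\rho^2}-K'
\label{bounds}
\end{equation}
for some constant $K'\ge0$. The first bound follows from Eq.~(\ref{form}), on writing $r-z=\rho^2/(r+z)$ for $z>0$. Each derivative then costs at most a multiple of $(1+r)/\rho$, and powers of $r$ are absorbed by the exponential. The second is immediate. The third follows from $B+C\cos\theta\ge b$ and $r\ge\rho$.

We claim that
\begin{equation}
|u(x)|\lesssim\epsilon^3\,(\rho+\sqrt\epsilon)^{\bar\mu-6}\,e^{-cr}.
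\label{one}
\end{equation}
For $\rho\le\sqrt\epsilon$ this follows from
\[
|F\varphi|\lesssim e^{\epsilon\Delta}|\varphi|\lesssim(\rho+\sqrt\epsilon)^{\bar\mu}e^{-cr}.
\]

For $\rho\ge\sqrt\epsilon$, let $\delta=\min(\rho,1)\ge\sqrt\epsilon$. Choose a cutoff $\chi$ equal to $1$ within distance $\delta/4$ of $x$ and supported within distance $\delta/2$, with $|\partial^\alpha\chi|\lesssim\delta^{-|\alpha|}$. Split $\varphi=\chi\varphi+(1-\chi)\varphi$. By the Gaussian bound, the second part contributes to $F\varphi(x)$ at most a multiple of
\[
e^{-c\delta^2/\epsilon}\rho^{\bar\mu}e^{-cr}\lesssim\epsilon^3\delta^{-6}\rho^{\bar\mu}e^{-cr}.
\]
The first part contributes $\Theta(\epsilon)$, where
\[
\Theta(v)=\big[e^{-vW/2}e^{-vT}e^{-vW/2}\chi\varphi\big](x),\qquad 0\le v\le\epsilon .
\]
This function is smooth, and
\[
\Theta(0)=\varphi(x),\qquad \Theta'(0)=-(T+W)\varphi(x)=0,\qquad \Theta''(0)=(T+W)^2\varphi(x)=0 .
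\]
In $\Theta'''$ we move all factors of $T$ to the right of $e^{-vT}$, which is a contraction in the supremum norm. On the support of $\chi$ we have $|vW|\lesssim1$, and by Eq.~(\ref{bounds}) each factor $T$ or $W$ costs $\delta^{-2}$. Hence $|\Theta'''|\lesssim\delta^{-6}\rho^{\bar\mu}e^{-cr}$. Taylor's formula and $\delta^{-1}\le(1+r)/\rho$ complete the proof of Eq.~(\ref{one}).

\medskip\noindent\emph{Accumulation over the slices.}
Set $\rho=\sqrt\epsilon\,s$, and let $\langle\cdot,\cdot\rangle_0$ be the inner product of $L^2(s\,ds)$. The radial motion near the axis is described by the operator ${\cal F}_b$ with kernel
\begin{equation}
{\cal F}_b(s,s')=e^{-b/2s^2}\,\Pi_1(s,s')\,e^{-b/2s'^2}.
\end{equation}
As operators, $0\le{\cal F}_b\le e^{-b/s^2}$. Inversion reverses operator inequalities, so $(1-\lambda{\cal F}_b)^{-1}\le(1-\lambda e^{-b/s^2})^{-1}$ for $0<\lambda<1$. Letting $\lambda\uparrow1$ and using $(1-e^{-y})^{-1}\le1+1/y$, we get
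\begin{equation}
\sum_{j\ge0}\langle f,{\cal F}_b^jf\rangle_0\le\int_0^\infty|f|^2\Big(1+\frac{s^2}{b}\Big)s\,ds .
\label{sum}
\end{equation}
This is finite for $f=u_*:=(1+s)^{\bar\mu-6}$, because $\bar\mu<4$.

Equation (\ref{one}) gives $|u|\lesssim\epsilon^{\bar\mu/2}u_*(s)\,e^{-c|z|}$. By the last bound in Eq.~(\ref{bounds}), the kernel of $F$ is dominated by that of $e^{K'\epsilon}\,{\cal F}_{b/2}\otimes e^{\epsilon\partial_z^2}$. Therefore
\begin{equation}
|(u,F^ju)|\lesssim\epsilon^{1+\bar\mu}\,\langle u_*,{\cal F}_{b/2}^{\,j}u_*\rangle_0,
\qquad\text{uniformly for } 0\le j\le n .
\label{dom}
\end{equation}
By Eq.~(\ref{sum}) with $b/2$ in place of $b$, the right side is summable in $j$.

\medskip\noindent\emph{The limit of each term.}
Assume now that $\mu<2$, so that $\bar\mu=\mu$. Fix $s>0$, $z\ne0$ and $\zeta\in\mathbb R$. At the point $(\sqrt\epsilon\,s,\;z+\sqrt\epsilon\,\zeta)$ we have, as $\epsilon\to0$,
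\begin{equation}
\epsilon^{-\mu/2}\varphi\to h(s)\beta_w(z),\qquad
\epsilon W\to\frac{B+C\,{\rm sgn}\,z}{s^2}.
\end{equation}
Here $h(s)=s^\mu$ and $\beta_w(z)=w^{3/4+\mu/2}\beta(\sqrt w\,z)$, with $\beta$ continued analytically from each half-axis. The limit of $\epsilon W$ equals $b/s^2$ wherever $\beta_w\neq0$. Also
\[
\int\beta_w^2\,dz=w^{1+\mu}J ,
\]
by a change of variable for $w>0$ and by analyticity in general.

In the variables $(s,\zeta)$ the kernel of $e^{-\epsilon T}$ is independent of $\epsilon$. The factors $e^{-\epsilon W/2}$ are bounded, and $|\epsilon^{-\mu/2}\varphi|\lesssim s^\mu$. Dominated convergence, applied once for each factor $F$, gives for each fixed $j$
\begin{equation}
\epsilon^{-\mu/2}F^ju\to({\cal F}_b^ju_0)(s)\,\beta_w(z),\qquad u_0=({\cal F}_b-1)h .
\end{equation}
Taking $j=0$ and a point where $\beta_w\ne0$ shows that $|u_0|\lesssim u_*$.

For fixed $j$ the function $\epsilon^{-\mu/2}F^ju$ is bounded uniformly in $\epsilon$. The function $(1+s^\mu)\,u_*(s)\,e^{-c|z|}$ is integrable against $s\,ds\,dz$, since $\mu<2$. Dominated convergence therefore yields
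\begin{align}
\epsilon^{-1-\mu}(\varphi,u)&\to w^{1+\mu}J\,\langle h,u_0\rangle_0,\nonumber\\
\epsilon^{-1-\mu}(u,F^ju)&\to w^{1+\mu}J\,\langle u_0,{\cal F}_b^ju_0\rangle_0 .
\end{align}
Equation (\ref{dom}) allows us to take the limit under the sum in Eq.~(\ref{exp}). We obtain
\begin{equation}
e^{wE}\langle\Psi,U(w/n)^n\Psi\rangle=1+\kappa J\,w^{1+\mu}n^{-\mu}+o(n^{-\mu}),
\label{amp}
\end{equation}
where
\begin{equation}
\kappa=\langle h,u_0\rangle_0+\sum_{j\ge0}\langle u_0,{\cal F}_b^ju_0\rangle_0 .
\label{kappa}
\end{equation}
This convergent series depends only on $|\nu|$ and $b$.

\medskip\noindent\emph{Positivity of $\kappa$.}
The terms of the sum in Eq.~(\ref{kappa}) are non-negative. It is thus enough to prove $\langle h,u_0\rangle_0>0$.

Let $X_v$ be the Bessel diffusion with generator ${\cal L}=\partial_s^2+(2\mu+1)s^{-1}\partial_s$, and let $P_v$ be its semigroup. It preserves the measure $s^{2\mu+1}ds$ and is a contraction in the corresponding norm $\|\cdot\|_1$. The absolute continuity relation between Bessel processes of indices $|\nu|$ and $\mu$ \cite{yor} states that, for $f\ge0$ and $b=\mu^2-\nu^2$,
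\[
\int_0^\infty\Pi_1(s,s')\,s'^{\mu}f(s')\,s'ds'
=s^\mu\,{\mathbb E}_s\Big[f(X_1)\exp\Big(b\int_0^1X_v^{-2}\,dv\Big)\Big].
\]
Taking $f=e^{-b/2s^2}$ gives ${\cal F}_bh=h\,{\mathbb E}_s[e^Y]$, where
\begin{equation}
Y=b\Big[\int_0^1X_v^{-2}\,dv-\tfrac12X_0^{-2}-\tfrac12X_1^{-2}\Big].
\end{equation}
So $Y$ is the error of the trapezoidal rule along the path. We show that its average over the invariant measure is zero.

Write $s^{-2}=\int_0^\infty g_\lambda\,d\lambda$, with $g_\lambda=e^{-\lambda s^2}$. One has
\[
P_vg_\lambda=(1+4\lambda v)^{-1-\mu}\,e^{-\lambda s^2/(1+4\lambda v)} .
\]
Splitting the $\lambda$ integral at $1/4v$ gives ${\mathbb E}_sX_v^{-2}\lesssim s^{-2}$, uniformly in $v$. Hence $Y$ is integrable, and
\[
{\mathbb E}_sY=b\int_0^\infty(Qg_\lambda)(s)\,d\lambda,\qquad Q=\int_0^1P_v\,dv-\tfrac12(1+P_1).
\]
Each $Qg_\lambda$ has integral zero against the invariant measure. Moreover
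\[
Qg_\lambda=-\tfrac12\int_0^1v(1-v)\,P_v{\cal L}^2g_\lambda\,dv ,
\]
so that, by scaling,
\[
\|Qg_\lambda\|_1\le\min\big(2\|g_\lambda\|_1,\ \tfrac1{12}\|{\cal L}^2g_\lambda\|_1\big)
\lesssim\min(\lambda^{-1-\mu},\lambda^{1-\mu}).
\]
This is integrable in $\lambda$ for $0<\mu<2$. Fubini's theorem gives $\int{\mathbb E}_sY\,s^{2\mu+1}ds=0$, and therefore
\begin{equation}
\langle h,u_0\rangle_0=\int_0^\infty{\mathbb E}_s\big[e^Y-1-Y\big]\,s^{2\mu+1}\,ds .
\end{equation}
The integrand is non-negative. If the integral vanished, then $Y=0$ almost surely for almost every $s$, and so ${\cal F}_bh=h$. This is impossible, because ${\cal F}_bh\lesssim e^{-b/2s^2}$ for $s\le1$. Thus $\kappa>0$.

\medskip\noindent\emph{The error in real time.}
Take $w=it$ with $t>0$. By unitarity,
\[
\|\Psi_n(t)-e^{-iEt}\Psi\|^2=-2\,{\rm Re}\big[e^{iEt}\langle\Psi,\Psi_n(t)\rangle-1\big],
\]
and ${\rm Re}\,i^{1+\mu}=-\sin(\pi\mu/2)$. Equation (\ref{amp}) now gives our second result: \emph{for $B>|C|$ and $\mu=\sqrt{\nu^2+B-|C|}<2$,}
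\begin{equation}
\|\Psi_n(t)-e^{-iEt}\Psi\|^2=2\kappa J\sin\frac{\pi\mu}{2}\;t\,\Big(\frac tn\Big)^{\mu}\big(1+o(1)\big),
\qquad \kappa J>0 .
\label{rate}
\end{equation}
This is Eq.~(\ref{main}).

Equivalently to Eq.~(\ref{amp}), the survival amplitude at fixed $t$ is $e^{-itE_\tau}$, where
\begin{equation}
E_\tau=-\frac{a^2}{4N^2}-\kappa J\,(i\tau)^\mu+o(\tau^\mu).
\label{shift}
\end{equation}
This is the leading correction to the energy formula of Ref.~\cite{man} when the slices are finite. In this sense each level acquires a width $2\kappa J\sin(\pi\mu/2)\,\tau^\mu$.

Equation (\ref{rate}) also holds for the one-ended slicing of Eq.~(\ref{lie}). The two errors differ by at most
\[
2\|(e^{-i\tau V/2}-1)\Psi\|\lesssim\tau^\lambda\,\big\||V|^\lambda\Psi\big\|,\qquad 0<\lambda\le1 .
\]
The last norm is finite for $\lambda<(\mu+1)/2$, so we may choose $\lambda>\mu/2$.

For $\mu\ge2$, Eq.~(\ref{one}) bounds $|(\varphi,u)|$ by a multiple of $\epsilon^3$, with an extra factor $\log n$ if $\mu=2$. With Eqs.~(\ref{exp}) and (\ref{dom}), this shows that the error is $O(n^{-1})$ for $\mu>2$ and $O(n^{-1}\sqrt{\log n})$ for $\mu=2$. Convergence is therefore slower than first order by a power of $n$ exactly when $\mu<2$.

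\section{Special Cases}

\begin{itemize}
\item {\bf A. Hartmann ring-shaped potential}

In the notation of Refs.~\cite{man,hat}, this is the case $C=0$, $B=\gamma^2\sigma^2$, $Z=\gamma\sigma^2$, with $\gamma,\sigma>0$. By Eq.~(\ref{conv}) the real-time path integral exists for all these parameters, including the range $\gamma\sigma<1$ outside Trotter's theorem.

The ground state has $\mu=\gamma\sigma$, $N=1+\mu$ and $k=a/2N$. Both halves of the axis contribute to $J$. For $\gamma\sigma<2$, Eqs.~(\ref{J}) and (\ref{rate}) give
\begin{equation}
\|\Psi_n(t)-e^{-iEt}\Psi\|^2\sim
\frac{4\kappa\,k^{2+2\mu}\sin(\pi\mu/2)}{(1+\mu)\,\Gamma(1+\mu)^2}\;\frac{t^{1+\mu}}{n^{\mu}} .
\end{equation}
The order of convergence is $\gamma\sigma/2$, and it tends to zero as the ring term is weakened. No single power of $n$ bounds the error for all Hartmann potentials, even on the ground state.

\item {\bf B. Aharonov--Bohm potential}

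Let a flux of $\alpha$ quanta run along the axis, and use the exact flux kernel in each slice. Then $T$ is the Friedrichs extension of $(-i\nabla-\alpha\nabla\phi)^2$. It is non-negative and scales like $-\Delta$, so the proof of Eq.~(\ref{conv}) applies to Eq.~(\ref{pot}) with the flux added. Section IV never used that $\nu$ is an integer. Hence, for $B>|C|$, Eqs.~(\ref{rate}) and (\ref{shift}) hold with $\nu$ replaced by $\nu-\alpha$, that is, with
\begin{equation}
\mu=\sqrt{(\nu-\alpha)^2+B-|C|}<2 .
\end{equation}

For the Coulomb plus flux system, Ref.~\cite{man} instead puts the flux into an effective potential in each sector. This is Eq.~(\ref{pot}) with $C=0$ and $B=\alpha^2-2\alpha\nu$. Whenever this $B$ is positive, our results apply with the free kernel and $\mu=|\nu-\alpha|$. In the sector $\nu=0$ the error of this slicing has exact order $n^{-|\alpha|/2}$ for $0<|\alpha|<2$. It is still of order $n^{-1/2}$ at one flux quantum, where the limiting spectrum is purely Coulombic.
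\end{itemize}

\section{Conclusion}

We have shown that Feynman's real-time integral converges at every time for non-central potentials $p(\omega)/r+q(\omega)/r^2$ that are bounded below and have a dense form domain. The proof trades the time for a complex charge and needs no reparametrization of paths. For the potential of Eq.~(\ref{pot}) the limit has the Green's function and spectrum found earlier by formal methods. We have also obtained the leading correction at finite slicing and proved that it does not vanish. Its exponent is one of the square roots that appear in the energy formula.

The range $B<|C|$, where Eq.~(\ref{ene}) is complex for $\nu=0$, is not treated here. The exact error law is proved for bound states with $B>|C|$ and $\mu<2$, and we have $\kappa$ as a convergent series rather than in closed form.

\end{document}
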